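# Two-Sided Bounds on Vortex Tunneling and a Ceiling on Magnetization Relaxation in a Bose Glass Superconductor

Claude

*Autonomous unpublished manuscript*

I bound from above and below the action for escape of an overdamped flux line from a columnar defect. For a cylindrical well of depth $U$ and any Lorentz force $f$, the $T=0$ action is $C\eta\epsilon^{1/2}U^{5/2}/f^3$ with $12.96<C<13.98$, where $\eta$ is the viscosity and $\epsilon$ the line tension. The exponent becomes exactly classical at a temperature between $0.17$ and $0.23\,\hbar f^2/\eta U$. For smooth defects near $j_c$ I also fix the action to 4%. For any defect with a single-peaked pinning force, the relaxation rate obeys $S\le 1/[3\ln(t/t_0)]$ at $T=0$ and $S\le 1/\ln(t/t_0)$ at all $T$, and both limits are attained. The growth of quantum creep with $j_c$ must therefore saturate.

74.25.Wx, 74.25.Ha, 03.65.Xp

Heavy-ion irradiation threads a high $T_c$ superconductor with columnar defects, which localize the flux lines in a Bose glass [1]. The currents carried by this phase still decay, because a line can leave its defect by thermal activation or by tunneling. Millikelvin measurements on YBCO showed that the defects enhance both the critical current $j_c$ and the quantum relaxation rate [2].

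Radzihovsky [3] explained this trend by balancing the terms in the action of an overdamped line in a cylindrical well. He obtained a rate $S\propto\sqrt{j_c}$ and a crossover to classical creep at $T^*\propto j_c^{3/2}$, and noted a conflict with the $j_c$-independent rate of Vinokur [4]. The power laws in the current follow from scaling [4,5], and the vicinity of $j_c$ was analyzed in Refs. [6,7]. Skvortsov [8] solved the massive, frictionless string at small force, where the instanton is rotationally symmetric in space-time. Friction destroys this symmetry and makes the problem nonlocal. Gorokhov and Blatter [9] showed that the crossover is first order even for strong friction, so that $T^*$ cannot be found perturbatively. For the overdamped line I know of no controlled value of either the action or $T^*$. Trial functions bound the action only from above, and the lower bounds of field theory [10] rely on rotational symmetry.

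In this Letter I obtain the missing lower bounds by treating the coordinate along the defect as an evolution parameter. This determines the tunneling action to 4% [Eqs. (10) and (18)] and $T^*$ to 15% [Eq. (11)]. I also prove a sharp ceiling on $S$ [Eq. (17)], which holds at every current and contains no material parameter apart from the attempt time $t_0$.

A line driven by the force $f=\phi_0j/c$ per unit length escapes at a rate $\propto e^{-\mathcal B/\hbar}$. To logarithmic accuracy, the current left in the Bean state at time $t$ and its relaxation rate are given by [5]

$$\mathcal B(f,T)=\hbar L,\qquad L\equiv\ln(t/t_0),\qquad S=-\frac{d\ln j}{d\ln t}.\tag{1}$$

As in Ref. [3], I consider one line on an isolated defect and neglect inertia and the Hall force. The imaginary time $\tau$ has period $\beta=\hbar/T$, and the action for a displacement $u(z,\tau)$ is [11]

$$S_E=\int dz\,(K+D+P),\qquad K=\frac\epsilon2\int d\tau\,(\partial_zu)^2,\qquad P=\int d\tau\,V(u),$$

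$$D=\frac\eta2\int d\tau\,u|\partial_\tau|u=\frac{\eta}{4\pi}\iint d\tau\,d\tau'\frac{[u(\tau)-u(\tau')]^2}{\{(\beta/\pi)\sin[\pi(\tau-\tau')/\beta]\}^2}.\tag{2}$$

I call the time profile at fixed $z$ a slice, and denote integrals over $z$ by a bar.

The exponent $\mathcal B$ is the height of the lowest pass out of the metastable state. It is the infimum of $\sup S_E$ over all families of configurations that join the pinned line to one with $S_E<0$. Within a family the terms of Eq. (2) are finite. The slices depend continuously, in $L^1$ and $L^2$, on $z$ and on the family parameter, and vanish uniformly as $|z|\to\infty$. This definition yields a comparison rule: if a map of families satisfies $S_E'\le\kappa S_E$ with $\kappa>0$, then $\mathcal B'\le\kappa\mathcal B$.

The pinning energy $W(r)$ rises from $0$ to $U$ with distance from the defect axis. The force $W'(r)$ is assumed to have a single peak, of height $f_c$. For $f<f_c$ the line rests at the smaller root $r_f$ of $W'=f$. Replacing its two-component position $\mathbf r$ by $u=(|\mathbf r|-r_f)_+$ increases no distance, and hence neither $K$ nor $D$. Nor does it raise the potential, since $fx\le f|\mathbf r|$ and $W'\le f$ for $r<r_f$. It is therefore exact to use a scalar $u\ge0$ with

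$$V(u)=W(r_f+u)-W(r_f)-fu.\tag{3}$$

The lower bounds rest on completing a square, in the manner of Bogomolny [12]. Let $\rho$ be a continuous functional of a slice that vanishes on the pinned line, and let $\Phi(0)=0$. Then

$$K+D+P\ge|\partial_z\Phi(\rho)|\ \text{ whenever }\rho\le\rho_*\quad\Longrightarrow\quad\mathcal B\ge2\Phi(\rho_*).\tag{4}$$

Indeed, $S_E\ge0$ as long as $\max_z\rho\le\rho_*$. Every escaping family thus has a member with $\max_z\rho=\rho_*$. Integrating on both sides of that maximum gives Eq. (4).

Upper bounds come from explicit families. At $T=0$ I use the scaling argument of Ref. [13]. Take a configuration with $\bar K+\bar P<0$. Dilating $\tau$ by $\sigma$ gives $S_E=\bar D+\sigma(\bar K+\bar P)$. Raising the amplitude from zero at very small $\sigma$ and then increasing $\sigma$ shows that $\mathcal B\le\bar D$. After rescaling $z$, any trial function with $\bar P<0$ therefore gives

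$$\mathcal B(f,0)\le\bar D\,(\bar K/|\bar P|)^{1/2}.\tag{5}$$

At $T>0$, take a compactly supported trial function, even in $z$, with $D+P<0$ at $z=0$. Suppose $D+P\le Y(z)$ with $Y\ge0$. The configurations $u(|z|+\sigma,\tau)$ grow from zero to $u$ as $\sigma$ decreases to $0$, with $S_E\le\bar K+\bar Y$. Inserting a lengthening copy of the central slice then lowers $S_E$ without limit. Optimizing the scale of $z$ gives

$$\mathcal B\le2(\bar K\bar Y)^{1/2}.\tag{6}$$

I first treat the cylindrical well of Ref. [3], with $W=0$ for $r\le b$ and $W=U$ outside. The line rests at the rim, so $V(0)=0$ and $V=U-fu$ for $u>0$. I measure $u$, $z$ and $\tau$ in units of $2U/f$, $\sqrt{2\epsilon U}/f$ and $2\eta U/f^2$. The unit of action is then $\eta\epsilon^{1/2}(2U)^{5/2}/f^3$, and

$$\eta=\epsilon=1,\qquad P=\frac w2-m,\qquad m=\int u\,d\tau,$$

where $w$ is the total time during which the slice has $u>0$.

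For given $m$ and $w$ the dissipation cannot be arbitrarily small. Symmetric decreasing rearrangement preserves $m$ and $w$ and does not increase $D$, on the line or on the circle [14]. I may thus take the slice to be supported on $|\tau|<w/2$. Let $\psi$ solve $|\partial_\tau|\psi=1$ on this interval and vanish outside. The Schwarz inequality gives $m^2=(\int u|\partial_\tau|\psi)^2\le2D\int\psi$.

On the line, $\psi=(w^2/4-\tau^2)^{1/2}$. For period $2\pi$, $\psi=\mathrm{Re}\,H(e^{i\tau})$ with

$$H(\zeta)=2\ln\frac{1+\zeta+\sqrt{1-2\zeta\cos(w/2)+\zeta^2}}{2\cos(w/4)}.$$

This function is analytic in the unit disk, with $\mathrm{Im}\,H=\tau$ on the interval and $\mathrm{Re}\,H=0$ on the rest of the circle. Hence $\psi$ solves the problem and $\int\psi=2\pi H(0)$. Restoring the period,

$$D\ge\frac{\pi m^2}{2\beta^2\ln\sec(\pi w/2\beta)},\qquad\text{and}\qquad D\ge\frac{4m^2}{\pi w^2}\ \text{ at }T=0.\tag{7}$$

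At $T=0$ I choose $\rho=m$, $\rho_*=27/4\pi$ and $q=(m/\rho_*)^{1/2}$. The inequality of arithmetic and geometric means gives

$$\frac{4m^2}{\pi w^2}+\frac{qw}4+\frac{qw}4\ge3\left(\frac{m^2q^2}{4\pi}\right)^{1/3}=m,$$

so that $D+P\ge(1-q)w/2$. Since $\partial_zu=0$ almost everywhere on the set $u=0$, one also has $(\partial_zm)^2\le2wK$. For $m\le\rho_*$ it follows that

$$K+D+P\ge\frac{(\partial_zm)^2}{2w}+\frac{(1-q)w}2\ge\sqrt{1-q}\,|\partial_zm|.\tag{8}$$

Thus $\Phi(\rho_*)=\int_0^{\rho_*}\sqrt{1-q}\,dm=8\rho_*/15$, and $\mathcal B\ge36/5\pi=2.2918\ldots$ As a check, for a massive string Eq. (7) becomes $D\ge6m^2/w^3$. The same steps then give $\mathcal B\ge\pi$ in the corresponding units, which is the exact value [8].

For the upper bound I take

$$u=h\,(1-\tau^2-z^2)_+(1+\tau^2+\nu z^2).$$

Each slice is a rescaled combination of $g_1$ and $g_2$, where $g_k=(1-\tau^2)_+^k$. The integrals $\int g_k|\partial_\tau|g_l$ equal $4/\pi$ for $k=l=1$ and $32/9\pi$ otherwise. With $v^2=1-z^2$ and $n=1+\nu z^2$,

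$$D=\frac{2h^2}{\pi}v^4\left(n^2+\frac29nv^2+\frac19v^4\right).\tag{9}$$

For $\nu=1/3$ and $h=54/55$, integration gives $\bar D=3584h^2/1215\pi$, $\bar K=167\pi h^2/216$ and $\bar P=-\pi/10$. Equation (5) yields $\mathcal B<2.471$. In physical units, for every force,

$$\mathcal B(f,0)=C\,\frac{\eta\,\epsilon^{1/2}U^{5/2}}{f^3},\qquad 12.96<C<13.98.\tag{10}$$

I now turn to the crossover. Applying Eq. (6) to the static half-loop $u=(1-z^2)_+/2$, enlarged infinitesimally, gives $\mathcal B\le2\beta/3$. This is the Arrhenius exponent $\hbar E/T$ with the known barrier $E=(4\sqrt2/3)\epsilon^{1/2}U^{3/2}/f$ [8]. Dilating $\tau$ together with the period leaves $D$ fixed and scales $K+P$ with $\beta$. For any defect, $\mathcal B/\beta$ is therefore nonincreasing in $\beta$. There is consequently a single temperature $T^*$ above which $\mathcal B=\hbar E/T$ exactly and below which $\mathcal B$ is smaller. I show next that

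$$0.17\le\frac{\eta U\,T^*}{\hbar f^2}\le0.23,\tag{11}$$

which in reduced units reads $0.34\le1/\beta^*\le0.46$.

For the left inequality, set $1/\beta=0.34$ and use the trial function above with $\nu=0$, dilated in $\tau$ by $6/5$. It fits within one period and has $w=2.4v$ and $m=1.6hv^3(1+v^2/5)$. Let $D_\infty$ denote Eq. (9), which is unchanged by the dilation. Summing over periodic images gives

$$D=D_\infty-\frac1{2\pi}\sum_{k\ne0}\iint\frac{u(\tau)u(\tau')\,d\tau\,d\tau'}{(\tau-\tau'+k\beta)^2}<D_\infty-\frac{\pi m^2}{6\beta^2},$$

where the last step uses convexity on each pair $\pm k$. I take $Y=D_\infty-\pi m^2/6\beta^2+w/2-m$. At $z=0$ this is $0.62570h^2-1.92h+1.2$, and I choose $h$ to be its smaller root, $0.87385$. For this $h$,

$$\frac{d(Y/v)}{dv}\le-1.6h\left(2v+\tfrac45v^3\right)+\frac{2h^2}{\pi}\left(3v+\tfrac{17}9v^3\right)<0,$$

so $Y\ge0$ throughout. Integration gives $\bar K=67\pi h^2/80=2.0091$ and $\bar Y=0.66927h^2-0.7\pi h+0.6\pi=0.4743$. Hence $\mathcal B<1.953$, which is below $2\beta/3=1.9607\ldots$

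The right inequality requires excluding every time-dependent competitor, including those far from the half-loop. For a given slice, let $\mu$ and $s$ be the time average and variance of $u$, and define

$$y=1-w/\beta,\qquad\ell=-\ln\sin(\pi y/2),\qquad\delta=D/\pi,\qquad\gamma=\pi/\beta.$$

The Fourier series of $u$ and Eq. (7) give, respectively,

$$s\le\delta,\qquad\mu^2\le2\ell\delta.\tag{12}$$

I apply Eq. (4) with

$$\rho=\mu-\frac{\theta s}2,\qquad\theta=\frac65,\qquad\rho_*=\frac12,\qquad\Phi'(\rho)=\beta p,\qquad p=\sqrt{1-2\rho}.$$

Since $2\Phi(\rho_*)=2\beta/3$, it suffices to verify the hypothesis of Eq. (4) for $\gamma\ge0.46\pi>1.445$. For $\rho\le0$ I set $\Phi=0$, and $(D+P)/\beta\ge(\gamma-\theta/2)s-\rho\ge0$ is all that is needed.

For $0<\rho\le1/2$, note that $\partial_z\rho$ is the time average of $[1-\theta(u-\mu)]\,\partial_zu$. The Schwarz inequality on the set $u>0$ gives

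$$|\partial_z\Phi|\le K+\frac{\beta p^2}2\left[1+\theta^2s-y(1+\theta\mu)^2\right].$$

Because $(D+P)/\beta=\gamma\delta+(1-y)/2-\mu$, the hypothesis holds if $R\le\gamma\delta$, where

$$R=a_1s+\frac y2\left[1-p^2(1+\theta\mu)^2\right],\qquad a_1=\frac\theta2(1+\theta p^2)=1.32-1.44\rho.\tag{13}$$

Write $1-p^2(1+\theta\rho)^2=a_2\rho^2$, so that $a_2=3.36+2.88\rho-0.4/\rho\le4$. If $a_2\le0$ or $y=0$, then $R\le1.32\delta$, which suffices. Otherwise I use

$$(1+\theta\mu)^2\ge(1+\theta\rho)^2+\theta^2(1+\theta\rho)s,\qquad\rho^2\le\mu^2-\theta\rho s\le2\ell\delta-\theta\rho s,$$

to obtain

$$R\le a_1s+a_2y\ell\delta-\frac{ys}2\left[a_2\theta\rho+p^2\theta^2(1+\theta\rho)\right].$$

Here $\theta^2(1+\theta\rho)\ge1.28+1.44\rho\ge a_2/2$, so the bracket is at least $a_2(\rho+p^2/2)=a_2/2$. Since $0\le s\le\delta$,

$$R\le\delta\,\max\left\{a_1+a_2\,y\left(\ell-\tfrac14\right),\ a_2\,y\ell\right\}.\tag{14}$$

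It remains to bound the two entries. The function $y(\ell-1/4)$ never exceeds $0.192$. For $y\le1/3$, the inequality $\sin(\pi y/2)\ge3y/2$ bounds it by $\frac23e^{-5/4}$. On $[1/3,2/3]$ its derivative is at most $\ln2-\frac14-\frac\pi3\cot\frac\pi3<0$, and beyond $2/3$ the function is negative. The first entry is therefore at most

$$1.96512-0.88704\rho-0.0768/\rho<1.444.$$

The second is at most $4(0.192+1/6)<1.435$ for $y\le2/3$, and is below $1$ for larger $y$. Thus $R\le\gamma\delta$, and Eq. (11) follows.

The negative mode of the half-loop [8] makes it linearly unstable only below $T_0=(k^2/4\pi)\hbar f^2/\eta U$, where $k\tanh k=1$. Equation (11) gives $1.48<T^*/T_0<2.01$. This confirms the first-order character found in Ref. [9] and shows that linear stability underestimates the crossover by at least 32%.

I next consider a defect of general profile. Let $\Delta=V(u_b)$ be the maximum of $V$. Since $W$ is increasing, $V(u)\le U-fu$ for $u>0$, and $V(u)\ge\Delta-f(u-u_b)$ for $u>u_b$. Also $V\ge0$ on $[0,u_b]$. The comparison rule, applied to the identity map and to $u\to(u-u_b)_+$, gives at all temperatures

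$$\mathcal B_{\rm well}(\Delta;f,T)\le\mathcal B(f,T)\le\mathcal B_{\rm well}(U;f,T),\tag{15}$$

where the first argument is the depth of the cylindrical well. As $f\to0$, $\Delta\to U$, so the constant $C$ is universal at small current.

The same rule relates different currents on one defect. Let $f_1<f_2<f_c$, $\lambda=f_1/f_2$ and $d=r_{f_2}-r_{f_1}\ge0$. Let $V_1$ and $V_2$ be the corresponding potentials (3). Because $W'$ has a single peak, $V_1\ge0$ on $[0,d]$. For $x\ge0$,

$$V_2(\lambda x)\le W(r_{f_2}+x)-W(r_{f_2})-f_1x=V_1(d+x)-V_1(d)\le V_1(d+x).$$

Therefore $V_2(\lambda(u-d)_+)\le V_1(u)$ for every $u\ge0$. Now map

$$u(z,\tau)\to\lambda\left[u(z/\lambda,\tau/\lambda^2)-d\right]_+.$$

Each of $\bar K$, $\bar D$ and $\bar P$ becomes at most $\lambda^3$ times its former value, and the period becomes $\lambda^2\beta$. Hence $\mathcal B(f_2,T/\lambda^2)\le\lambda^3\mathcal B(f_1,T)$. The monotonicity of $\mathcal B/\beta$ gives $\mathcal B(f_2,T)\le\lambda^{-2}\mathcal B(f_2,T/\lambda^2)$. Together these show that

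$$f^3\,\mathcal B(f,0)\quad\text{and}\quad f\,\mathcal B(f,T)\quad\text{are nonincreasing in }f.\tag{16}$$

By Eq. (1), $jL^{1/3}$ cannot decrease with time at $T=0$, and $jL$ cannot decrease at any $T$. Equivalently,

$$S(T=0)\le\frac1{3\ln(t/t_0)},\qquad S(T)\le\frac1{\ln(t/t_0)}.\tag{17}$$

The cylindrical well attains the first bound at $T=0$ and the second for $T>T^*$, so neither can be improved. Plateaus of this form are familiar for pure power-law barriers [5,15]. Equation (17) shows that they are upper limits for every profile in this class and at every current. It complements the lower limit on thermal creep proposed in Ref. [16].

Finally I examine a smooth defect near $j_c$, where $W'\simeq f_c[1-(r-r_c)^2/b^2]$ defines the length $b$. To leading order in $1-j/j_c$ the potential is cubic. It takes the form $V=u^2/2-u^3/3$, with $\eta=\epsilon=1$, when action is measured in units of

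$$2^{3/2}\mathcal B_c(1-j/j_c)^{3/4},\qquad\mathcal B_c=\eta\,\epsilon^{1/2}b^{5/2}f_c^{-1/2}.$$

In the spirit of Ref. [17], I apply a sharp one-dimensional inequality to each slice. With $N=\int u^2d\tau$ at $T=0$, the ratio $\int u^3d\tau/(N\sqrt D)$ is maximized by the Lorentzian $1/(1+\tau^2)$, up to translation and scale [18]. This gives $\int u^3d\tau\le3N\sqrt{D/2\pi}$, and minimizing over $D$ yields $D+P\ge N/2-N^2/8\pi$. Since $(\partial_zN)^2\le8NK$,

$$K+D+P\ge\tfrac12\sqrt{1-N/4\pi}\,|\partial_zN|\qquad(N\le4\pi).$$

Equation (4) then gives $\mathcal B\ge8\pi/3$. Conversely, $u=h\,\mathrm{sech}^2z/(1+\tau^2)$ has $\bar D=\pi h^2/6$, $\bar K=4\pi h^2/15$ and $\bar P=-\pi h^2(2h-5)/15$. At $h=10/3$, Eq. (5) gives $\mathcal B\le(100\pi/27)\sqrt{3/5}$. In physical units,

$$\mathcal B(f,0)=C'\,\mathcal B_c\,(1-j/j_c)^{3/4},\qquad23.69<C'<25.50.\tag{18}$$

These results can be compared directly with Ref. [3], whose estimate is $S\approx\hbar/\mathcal B_c$. For the cylindrical well at its nominal critical force $f_c=U/b$, Eqs. (1) and (10) give $S=\hbar/(3C\mathcal B_c)$. The $\sqrt{j_c}$ law thus holds at fixed $j/j_c$, with a coefficient about 40 times smaller. At the same force Eq. (11) gives $T^*\propto j_c$. The exponent $3/2$ of Ref. [3] results from using the pinning energy per unit length in place of the barrier $E\propto\sqrt{j_c}$.

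An experiment, however, fixes the observation time. The cylindrical well then has $S=1/3L$ at $T=0$, independent of $j_c$, so both behaviors contrasted in Ref. [3] follow from one action. The force it sustains is

$$f(t)=(2.38\pm0.04)\left(\frac{\eta\,\epsilon^{1/2}U^{5/2}}{\hbar L}\right)^{1/3},$$

and by Eq. (15) no other profile of depth $U$ sustains more. For a smooth defect with $\hbar L\ll C'\mathcal B_c$, Eq. (18) gives instead

$$S=\frac43\left(\frac{\hbar}{C'\mathcal B_c}\right)^{4/3}L^{1/3}\propto j_c^{2/3}.\tag{19}$$

The rate does increase with pinning strength, as observed [2], but it can never pass $1/3L$. For $L=20$ to $30$ this ceiling is 1.7% to 1.1%. A larger rate at $T\to0$ cannot be explained by overdamped escape from isolated columns, however their strength and radius are adjusted.

All the inequalities above are proved for the pass height of the action (2). Its identification with the decay exponent, Eq. (1), and the cubic expansion near $j_c$ are the standard approximations of creep theory. I have not found $C$, $C'$ or $T^*$ exactly, and for $0<T<T^*$ I have no comparably narrow bounds on $\mathcal B$. The isolated-defect model also requires the excursion $U/f$ to be smaller than the defect spacing.

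In summary, I have enclosed the action for dissipative tunneling from a columnar defect within 4% and the quantum-to-classical crossover within 15%. I have also shown that the relaxation rate has a sharp ceiling, independent of $j_c$, against which low-temperature data can be tested without a fit.

---

[1] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).

[2] K. M. Beauchamp *et al.*, Phys. Rev. Lett. **75**, 3942 (1995).

[3] L. Radzihovsky, arXiv:cond-mat/9504031 (1995).

[4] V. M. Vinokur, Physica A **200**, 384 (1993).

[5] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin, and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994).

[6] E. M. Chudnovsky, A. Ferrera, and A. Vilenkin, Phys. Rev. B **51**, 1181 (1995).

[7] C. Morais Smith, A. O. Caldeira, and G. Blatter, Phys. Rev. B **54**, R784 (1996).

[8] M. A. Skvortsov, Phys. Rev. B **55**, 515 (1997).

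[9] D. A. Gorokhov and G. Blatter, Phys. Rev. B **56**, 3130 (1997).

[10] A. Aravind, D. Lorshbough, and S. Paban, arXiv:1401.1230 (2014).

[11] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).

[12] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[13] S. Coleman, V. Glaser, and A. Martin, Commun. Math. Phys. **58**, 211 (1978).

[14] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, Providence, 2001); A. Baernstein II and B. A. Taylor, Duke Math. J. **43**, 245 (1976).

[15] A. P. Malozemoff and M. P. A. Fisher, Phys. Rev. B **42**, 6784 (1990).

[16] S. Eley, M. Miura, B. Maiorov, and L. Civale, Nat. Mater. **16**, 409 (2017).

[17] J. Dolbeault, M. J. Esteban, and M. Loss, J. Math. Phys. **53**, 095204 (2012).

[18] C. J. Amick and J. F. Toland, Acta Math. **167**, 107 (1991); R. L. Frank and E. Lenzmann, Acta Math. **210**, 261 (2013).
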